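\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\fp}{\mathfrak p}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
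\newcommand{\ind}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Lifespans beyond variance blowup]{The quadratic wave equation beyond variance blowup:\\ convergence of lifespans and the three-dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quadratic nonlinear wave equation on $\T^d$ with truncated Gaussian data beyond the variance blowup threshold, multiplied by a vanishing constant. For $d=2$, Li, Li, Liu, Oh, and Tzvetkov (2026) proved that the solutions converge in law to the solution of a stochastic wave equation, before the blowup time of the limit. We prove that the lifespans converge as well, jointly with the solutions. We do so in every dimension $d\le3$ and in the whole range beyond variance blowup, threshold included. In three dimensions a second, time-dependent counterterm is needed; without it the lifespans tend to zero. The proof combines the convergence of a random Green operator in a Strichartz operator norm with an a priori bound obtained from positive random test functions.
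\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Solution theories for PDEs with rough random input rest on a finite list of explicit stochastic objects. It can happen that the variance of one of these objects diverges while the deterministic part of the theory still has room to spare. This is called variance blowup. Hairer \cite{Hai} showed for the KPZ equation that a nontrivial limit in law survives if the regularized noise is multiplied by a suitable vanishing constant. Li, Li, Oh, and Tzvetkov \cite{LLOT} brought this idea to dispersive equations with random data.

We study the quadratic nonlinear wave equation (NLW)
\begin{equation}\label{NLW}
Lu=u^2,\qquad L=\dt^2+1-\Delta,
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$, equipped with the normalized measure. The data are
\begin{equation}\label{data}
(u_0,u_1)=\Big(\sum_{n\in\Z^d}\jb n^{\alpha-1}g_ne^{in\cdot x},\ \sum_{n\in\Z^d}\jb n^{\alpha}h_ne^{in\cdot x}\Big),
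\end{equation}
where $g_n,h_n$ are standard complex Gaussians, independent apart from $g_{-n}=\overline{g_n}$ and $h_{-n}=\overline{h_n}$. Oh and Okamoto \cite{OO} showed that the second Picard iterate diverges for $\alpha\ge1-\frac d4$. Below this threshold, local well-posedness holds for $d=2$ \cite{Deya,OO}, and Gubinelli, Koch, and Oh \cite{GKO2} treated $d=3$, $\alpha=0$. (These papers concern the analogous equations with stochastic forcing.)

The closest earlier work is that of Li, Li, Liu, Oh, and Tzvetkov \cite[Theorem 1.3]{LLLOT}. For $d=2$ and $\alpha\ge\frac12$ they proved convergence in law, after renormalization, to a stochastic NLW whose solution blows up in finite time. Their theorem leaves two questions.

\begin{itemize}
\item The approximations are followed only up to auxiliary random times that stay away from the blowup time of the limit. This bounds their lifespans from below. Do they actually blow up when the limit does?
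\item What happens in three dimensions? There the linear solution has regularity $-\frac34-$, as opposed to $-\frac12-$ in both \cite{GKO2} and \cite{LLLOT}, and the limit is not a function.
\end{itemize}
We answer both.

\subsection{Main result}
Let $d\in\{1,2,3\}$ and $\alpha\ge1-\frac d4$. Write $\vec u=(u,\dt u)$ and $\vec H^s=H^s\times H^{s-1}$. Let $\pi_N$ be the projector onto the frequencies $|n|\le N$, and set
\[
Ig(t)=\int_0^t\frac{\sin((t-t')\jb\nabla)}{\jb\nabla}g(t')\,dt',\qquad
C_{\alpha,N}=\Big(\sum_{|n|\le N}\jb n^{4\alpha-4}\Big)^{-\frac14}.
\]
Let $z_N$ solve $Lz_N=0$ with data $C_{\alpha,N}\pi_N(u_0,u_1)$. Set $\sigma_N=\E[z_N^2]$ and $Z_N=I(z_N^2-\sigma_N)$. We consider
\begin{equation}\label{NLWN}
Lu_N=u_N^2-\sigma_N-c_N(t),\qquad \vec u_N(0)=C_{\alpha,N}\pi_N(u_0,u_1),
\end{equation}
where
\begin{equation}\label{cN}
c_N=\begin{cases}0,&d\le2,\\ \E\big[Z_N^2+4z_NI(z_NZ_N)\big],&d=3.\end{cases}
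\end{equation}
By translation invariance, $c_N$ depends only on $t$. Let $T_N\in(0,\infty]$ be the lifespan of the maximal smooth solution $u_N$. For $d=2$, \eqref{NLWN} is the equation studied in \cite{LLLOT}.

Let $\zeta=\sum_n\zeta_n(t)e^{in\cdot x}$ be the real centered Gaussian field with
\begin{equation}\label{noise}
\E\big[\zeta_n(t)\overline{\zeta_{n'}(t')}\big]=\ind_{n=n'}\int_{\mathbb S^{d-1}}\cos\big((t-t')\,n\cdot\omega\big)\,d\omega,
\end{equation}
where $d\omega$ is the uniform probability measure. With $r=(t-t')|n|$, the integral equals $\cos r$, $J_0(r)$, and $\frac{\sin r}r$ for $d=1,2,3$, respectively. Set $Z_\infty=I\zeta$ and
\[
W_\infty=Z_\infty^2\quad(d\le2),\qquad
W_\infty=\lim_{M\to\infty}\big((\pi_MZ_\infty)^2-\E[(\pi_MZ_\infty)^2]\big)\quad(d=3).
\]
The limiting equation is $Lu=u^2+\zeta$ with zero data, the square being Wick renormalized when $d=3$. By a solution on $[0,T]$ we mean $u_\infty=Z_\infty+v_\infty$ with
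\begin{equation}\label{limit}
v_\infty=I(v_\infty^2+2Z_\infty v_\infty+W_\infty),\qquad v_\infty\in L^{\frac52}([0,T];L^{10})\cap C([0,T];H^{\frac45}).
\end{equation}

Let $\mathcal E^s$ be the set of pairs $(T,\vec u)$ with $T\in(0,\infty]$ and $\vec u\in C([0,T);\vec H^s)$. We say that $(T_j,\vec u_j)\to(T,\vec u)$ if $T_j\to T$ and $\vec u_j\to\vec u$ uniformly on compact subsets of $[0,T)$. The time change $t=\theta/(1-\theta+T^{-1})$ identifies $\mathcal E^s$ with the Polish space $(0,\infty]\times C([0,1);\vec H^s)$.

\begin{theorem}\label{THM}
Let $d\in\{1,2,3\}$, $\alpha\ge1-\frac d4$, and $s<-\frac d4$.

\smallskip\noindent\textup{(i)} Almost surely, \eqref{limit} has a unique maximal solution, with lifespan $T_\infty\in(0,\infty]$. If $T_\infty<\infty$, then $v_\infty\notin L^2([0,T_\infty)\times\T^d)$.

\smallskip\noindent\textup{(ii)} As $N\to\infty$, $(T_N,\vec u_N)$ converges in law to $(T_\infty,\vec u_\infty)$ in $\mathcal E^s$.
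\end{theorem}

The next statement shows that blowup occurs in each dimension and that the counterterm \eqref{cN} cannot be dropped.

\begin{proposition}\label{PROP}
\textup{(i)} We have $\PP(T_\infty\le T)>0$ for every $T>0$.

\smallskip\noindent\textup{(ii)} Let $d=3$. If $c_N$ is omitted from \eqref{NLWN}, then the lifespan tends to $0$ in probability.
\end{proposition}

\subsection{Remarks \& comments}

\begin{remark}
Let $d=2$. By Theorem \ref{THM}\,(i) and the uniqueness in \cite{LLLOT}, $T_\infty$ is the maximal time of \cite[Proposition 1.1]{LLLOT}, which is almost surely finite. So Theorem \ref{THM} replaces the auxiliary times of \cite{LLLOT} by the true lifespans. It also gives $\PP(T_N<\infty)\to1$, whereas \cite[Remark 1.2]{LLLOT} gives blowup of $u_N$ with positive probability. For $d=1,3$ we do not determine whether $T_\infty<\infty$ almost surely.
\end{remark}

\begin{remark}
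For deterministic wave equations, Merle and Zaag \cite{MZ1,MZ2} proved continuity of the local blowup time with respect to the data, at non-characteristic points in one dimension and near a stable profile in higher dimensions. They use the blowup profile and a Lyapunov functional. Here the data diverge in the energy space, and we use no information on the profile.
\end{remark}

\begin{remark}
We do not treat $d\ge4$. The averaged operator $\E[z_NIz_N]$ describes the linear response of the high frequencies to the solution. By \eqref{symbol} below, it acts on the zero mode essentially as the constant $\frac14C_{\alpha,N}^2\sum_{|m|\le N}\jb m^{2\alpha-4}$. This constant tends to $0$ if and only if $d\le3$. We therefore expect a different limit, or none, for $d\ge4$, but we do not prove this.
\end{remark}

\section{Sketch of the proof of Theorem \ref{THM}}

\subsection{The equation for the remainder}
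Write $u_N=z_N+Z_N+v_N$ and $V_N=z_N+Z_N$. Then
\[
(L-2V_N)v_N=v_N^2+2z_NZ_N+Z_N^2-c_N .
\]
Let $G_N$ be the solution operator of $L-2V_N$ with zero data, and let $f_N=G_N(2z_NZ_N+Z_N^2-c_N)$. The equation becomes
\begin{equation}\label{fixed}
v_N=f_N+G_N(v_N^2).
\end{equation}
All the stochastic analysis concerns the linear objects $G_N$ and $f_N$. The limit of $Z_N$ is identified by a central limit theorem, along the lines of \cite{Hai,LLLOT}.

\subsection{Paracontrolled analysis}
We show that $G_N$ converges in operator norm from $L^{10/9}_tL^{5/3}_x$ to $L^{5/2}_tL^{10}_x$. The decomposition into a rough and a smoother component follows \cite{GIP,GKO2}. We bound random operators in Fourier restriction spaces by the non-commutative Khintchine inequality; see \cite{DNY,Br,OWZ,Kan} for this circle of ideas. Stationarity then converts Hilbert--Schmidt bounds into $L^\infty$ bounds.

\subsection{Convergence of the lifespans}
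Multiplication by a function in $L^2_{t,x}$ maps $L^{5/2}_tL^{10}_x$ to $L^{10/9}_tL^{5/3}_x$. Hence a solution of \eqref{fixed} continues as long as its $L^2_{t,x}$-norm is finite. Conversely, if $v_N$ exists on $[0,T]$, we bound its $L^2_{t,x}$-norm on any shorter interval uniformly in $N$. So $v_N$ cannot outlive the limit.

The bound comes from the test function method \cite{Zh}, used in \cite[Section 8]{LLLOT} for the limiting equation. Since $V_N$ is unbounded as $N\to\infty$, the test function must be adapted to $L-2V_N$, an idea familiar from \cite{YZ}. The point is to prove that this random test function is positive.

\subsection{Organization of the paper}
Section \ref{S3} contains the tools. Sections \ref{S4}, \ref{S5}, and \ref{S6} contain the stochastic estimates. Section \ref{S7} is deterministic. The main results are proved in Section \ref{S8}.

\section{Preliminaries}\label{S3}

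\subsection{Notations}
We fix a small absolute constant $\delta>0$ and set $b=\frac12-\delta$ and $\gamma=\frac\delta4$. An exponent $a+$ stands for $a+C\delta$ with an absolute constant $C$. In Sections \ref{S3}--\ref{S6} we usually drop the index $N$, and all implicit constants are independent of $N$.

The letters $K,M$ denote dyadic numbers $\ge1$. The projectors $P_M$ and $P_{\le M}$ restrict to $M/2<\jb n\le M$ and to $\jb n\le M$, and $P_{\{n\}}$ restricts to one spatial frequency. We write $z_K=P_Kz$ and $Z_M=P_MZ$.

Set $a_m=C_{\alpha,N}\jb m^{\alpha-1}\ind_{|m|\le N}$ and $\eps_K=K^{d/4}\max_{K/2<\jb m\le K}a_m$. Since $4\alpha-4+d\ge0$,
\begin{equation}\label{a}
\sum_ma_m^4=1,\qquad \sum_{m+m'=n}a_m^2a_{m'}^2\le1,\qquad \sum_K\eps_K^4\les1,\qquad \lim_{N\to\infty}\eps_K=0\ \text{ for each }K.
\end{equation}
In particular $\max_ma_m\to0$.

For $p=(\tau,n)\in\R\times\Z^d$ let $e_p=e^{i(\tau t+n\cdot x)}$. Let $\Lambda$ be the set of $k=(\pm\jb m,m)$, $m\in\Z^d$, and let $\Lambda_K$ be its part with $K/2<\jb m\le K$. We always write $m,m',m_j$ for the spatial parts of $k,k',k_j$, and we set $a_k=a_m$. With $\xi_k=\frac12(g_m\mp ih_m)$ we have
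\[
z=\sum_{k\in\Lambda}a_k\xi_ke_k,\qquad \xi_{-k}=\overline{\xi_k},\qquad \E[\xi_k\xi_{k'}]=\tfrac12\ind_{k+k'=0}.
\]

\subsection{Function spaces}
Fix $T_0\ge1$; constants may depend on it. Fix even functions $\chi,\psi\in C_c^\infty(\R)$ with $\chi=1$ on $[-T_0,T_0]$ and $\psi=1$ on $\operatorname{supp}\chi$. Set
\[
\mu(p)=\big\langle|\tau|-\jb n\big\rangle,\qquad \ell(p)=\jb n^2-(\tau-i)^2,\qquad\text{so that}\quad |\ell(p)|=\mu(p)\big\langle|\tau|+\jb n\big\rangle .
\]
Let $E$ be the retarded inverse of $L$, given by the Duhamel integral from $-\infty$. We use the localized operator
\[
\I=\chi E\chi=\chi e^{t}\,\ell(D)^{-1}e^{-t}\chi ,
\]
where $\ell(D)$ is the space-time Fourier multiplier with symbol $\ell$. If $g=0$ for $t<0$, then $\I g=Ig$ on $[0,T_0]$. From now on $Z=\I(\ind_+\wick{z^2})$ and $Z_\infty=\I(\ind_+\zeta)$, where $\ind_+=\ind_{t\ge0}$. This changes nothing on $[0,T_0]$.

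Define
\[
\|u\|_{X^{s,\beta}}=\|\jb n^s\mu^\beta\widehat u\|_{L^2_\tau\ell^2_n},\qquad
\|u\|_{Y^s}=\|\jb n^{s-1}\mu^{-b}\ell\,\widehat u\|_{L^2_\tau\ell^2_n}.
\]
Shifting $\tau$ by $\tau'$ changes $\mu$ and $|\ell|$ by at most a power of $\jb{\tau'}$. Hence multiplication by a function in $C_c^\infty(\R_t)$ is bounded on every space whose weight is a product of powers of $\jb n$, $\mu$, and $|\ell|$. Consequently
\begin{equation}\label{lin}
\I:X^{s-1,-b}\to Y^s,\qquad \I:X^{s-1,b-1}\to X^{s,b}.
\end{equation}
If $u\in Y^s$, then $u\in X^{s,1-b}$ and $\dt u\in X^{s-1,1-b}$. Since $1-b=\frac12+\delta$, the Cauchy--Schwarz inequality in $\tau$ gives
\begin{equation}\label{emb}
\|\vec u\|_{C_t\vec H^s}+\|\vec u\|_{C^{\delta/2}_t\vec H^{s-\delta/2}}\les\|u\|_{Y^s}.
\end{equation}

Set
\[
S(T)=L^{\frac52}([0,T];L^{10}),\qquad S'(T)=L^{\frac{10}9}([0,T];L^{\frac53}),
\]
and let $\cS(T)$ be the space of $u\in S(T)$ with $\vec u\in C([0,T];\vec H^{1/5})$. We omit $T$ when $T=T_0$. By H\"older's inequality,
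\begin{equation}\label{holder}
\|vw\|_{S'(T)}\le\|v\|_{L^2([0,T]\times\T^d)}\|w\|_{S(T)},\qquad S(T)\subset L^2([0,T]\times\T^d).
\end{equation}
We use the three-dimensional Strichartz estimates \cite{KT}. Locally in time, $e^{\pm it\jb\nabla}$ maps $H^{4/5}$ to $L^{5/2}_tL^{10}_x$ and $H^{1/5}$ to $L^{10}_tL_x^{5/2}$, and
\[
\|Ig\|_{S}+\|(Ig,\dt Ig)\|_{C_t\vec H^{4/5}}\les\|g\|_{S'}.
\]
They hold on $\T^3$ by finite speed of propagation, the mass being a bounded perturbation. They hold on $\T$ and $\T^2$ by adding dummy variables. Transference \cite[Lemma 2.9]{Tao} and duality give $Y^{4/5}\subset\cS$ and $S'\subset X^{-1/5,b-1}$. Thus
\begin{equation}\label{str}
\I:S'\to\cS\cap X^{\frac45,b},
\end{equation}
where functions in $S'$ are extended by zero.

\subsection{Counting estimate}
For $d=3$ the following is essentially \cite[Lemma 4.15]{Br}.

\begin{lemma}\label{count}
Let $\beta>0$, $\beta\neq1$. Uniformly in $\tau$, $n$, and the signs,
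\[
\sum_{\jb m\le K}\big\langle\tau\pm\jb m\pm\jb{n+m}\big\rangle^{-\beta}\les K^{d+(1-\beta)_+}\min(K,\jb n)^{-\frac{d-1}2}.
\]
In particular, the same bound holds for $\sum_{k\in\Lambda_K}\mu(p+k)^{-\beta}$.
\end{lemma}

\begin{proof}
The phase is $2$-Lipschitz in $m$, so it ranges over an interval of length $O(K)$. It suffices to show that it lies in a given unit interval for $O(K^d\min(K,\jb n)^{-(d-1)/2})$ values of $m$. This is trivial if $d=1$ or $n=0$. Otherwise the number of such $m$ is at most the volume of a set $\{|x|\les K:\ |\tau'\pm|x|\pm|n+x||\les1\}$. On the sphere $|x|=r$, the identity $|n+x|^2=r^2+|n|^2+2r|n|\cos\theta$ confines $\cos\theta$ to an interval of length $O(1/\min(r,|n|))$. For $d=2,3$ this is a fraction $O(\min(r,|n|)^{-(d-1)/2})$ of the sphere. Now integrate in $r$.
\end{proof}

\subsection{Probabilistic tools}
All our random objects are polynomials of bounded degree in the $\xi_k$. For such polynomials, with values in any Banach space, all moments are comparable \cite[Section 3.2]{dlPG}. We write $\|F\|\preceq\lambda$ if $\E[\|F\|^q]^{1/q}\les_q\lambda$ for every finite $q$. This notation is compatible with products. For coefficients in a Hilbert space, Wick products satisfy
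\begin{equation}\label{wick}
\E\Big\|\sum\wick{\xi_{k_1}\cdots\xi_{k_j}}\,F_{k_1,\dots,k_j}\Big\|^2\le j!\sum\|F_{k_1,\dots,k_j}\|^2 .
\end{equation}
Let $\mathfrak S_q$ be the Schatten class. The non-commutative Khintchine inequality \cite[Section 9.8]{Pis}, applied on each sheet of $\Lambda$, states that for $2\le q<\infty$,
\begin{equation}\label{NCK}
\Big\|\sum\xi_k\mathsf T_k\Big\|_{L^q(\Omega;\mathfrak S_q)}\les_q\Big\|\Big(\sum \mathsf T_k^*\mathsf T_k\Big)^{\frac12}\Big\|_{\mathfrak S_q}+\Big\|\Big(\sum \mathsf T_k\mathsf T_k^*\Big)^{\frac12}\Big\|_{\mathfrak S_q}.
\end{equation}

Call a random operator \emph{stationary} if its law is invariant under conjugation by spatial translations. A translation multiplies each $\xi_k$ by a phase and preserves their joint law. Hence all the random operators and fields below are stationary.

\begin{lemma}\label{stat}
Let $H$ be a separable Hilbert space on which translations act unitarily. Let $\mathsf T:H\to Y^\delta$ be a stationary random operator, polynomial of degree at most $j$, whose values are supported in $\operatorname{supp}\chi\times\T^d$. Then
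\[
\|\mathsf T\|_{H\to C^\gamma(\R\times\T^d)}\preceq C_j\,\E\big[\|\mathsf T\|^2_{\HS(H,Y^\delta)}\big]^{\frac12}.
\]
Taking $H=\mathbb C$ gives the corresponding bound for stationary random fields.
\end{lemma}

\begin{proof}
By a limiting argument we may replace $\mathsf T$ by $P_{\le M}\mathsf T$. Let $F(t,x)\in H^*$ be the functional $w\mapsto \mathsf Tw(t,x)$, and let $(\phi_i)$ be an orthonormal basis of $H$. The law of $\|F(t,x+y)-F(t',x)\|$ does not depend on $x$. Averaging over $x$ and using \eqref{emb},
\begin{align*}
\E\|F(t,x+y)-F(t',x)\|^2&=\E\sum_i\|\mathsf T\phi_i(t,\cdot+y)-\mathsf T\phi_i(t',\cdot)\|_{L^2}^2\\
&\les(|t-t'|+|y|)^{\delta}\,\E\|\mathsf T\|_{\HS}^2 .
\end{align*}
The same estimate follows for all moments. Now apply Kolmogorov's criterion to the $H^*$-valued field $F$.
\end{proof}

\section{Convergence of the second Picard iterates}\label{S4}

We have $Z=\sum a_ka_{k'}\wick{\xi_k\xi_{k'}}\,\I(\ind_+e_{k+k'})$. Set
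\[
\nu(n)=\sum_{m+m'=n}a_k^2a_{k'}^2\,\|\I(\ind_+e_{k+k'})\|_{Y^0}^2 .
\]

\begin{lemma}\label{Zb}
We have $\nu(n)\les\jb n^{-\frac{d+3}2+}$. Consequently $\|Z_M\|_{Y^0}\preceq M^{\frac{d-3}4+}$.
\end{lemma}

\begin{proof}
The Fourier transform of $\psi\ind_+$ is $O(\jb\tau^{-1})$. By \eqref{lin},
\[
\|\I(\ind_+e_{k+k'})\|_{Y^0}^2\les\jb n^{-2}\mu(k+k')^{-2b}.
\]
Let $\jb n\sim M$ and $\beta=1+2\delta$. By symmetry assume $\jb m\le\jb{m'}$. If $k\in\Lambda_K$, then $\jb{m'}\sim\max(K,M)$. Lemma \ref{count} and \eqref{a} give
\[
\sum_{m+m'=n}a_k^2a_{k'}^2\,\mu(k+k')^{-\beta}\les\sum_{K\le M}K^{\frac12}M^{-\frac d2}+M^{-\frac{d-1}2}\sum_{K\sim K'}\eps_K^2\eps_{K'}^2\les M^{-\frac{d-1}2}.
\]
Since $\sum a_k^2a_{k'}^2\les1$, H\"older's inequality replaces $\beta$ by $2b$ at the cost of $M^{0+}$. The bound on $Z_M$ follows from \eqref{wick}.
\end{proof}

Let $W=Z^2$ for $d\le2$ and $W=Z^2-\E[Z^2]$ for $d=3$. Let $\mathcal Z$ be the separable Banach space of distributions $F$ supported in $\operatorname{supp}\chi\times\T^d$ such that $\jb\nabla^{-1/20}F\in C(\R\times\T^d)$ and $\vec F\in C_t\vec H^{-1/20}$.

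\begin{proposition}\label{CLT}
We have $\|Z_N\|_{\mathcal Z}\preceq1$. The limit defining $W_\infty$ exists in $L^2(\Omega;L^2_tH^{-1/10})$, and $(Z_N,W_N)$ converges in law to $(Z_\infty,W_\infty)$ in $\mathcal Z\times L^2_tH^{-1/10}$.
\end{proposition}

\begin{proof}
\emph{Tightness.} Lemma \ref{Zb} gives $\|Z\|_{Y^{-1/40}}\preceq1$. By Lemma \ref{stat} and \eqref{emb}, $Z_N$ is tight in $\mathcal Z$ and has bounded moments there. For $d\le2$ we have $\|Z\|_{Y^{1/5}}\preceq1$, so $Z_N$ is also tight in $C(\R\times\T^d)$.

\smallskip
\emph{Identification of the limit.} Distinct Fourier coefficients of $\wick{z^2}$ are uncorrelated. The $n$th coefficient has covariance
\[
\sum_ma_m^2a_{m-n}^2\Big[\cos\big(r(\jb m-\jb{m-n})\big)+\cos\big(r(\jb m+\jb{m-n})\big)\Big]
\]
at time lag $r$. Fix $n$. Under the probability weights $a_m^4$, bounded sets and the layer $N-|n|\le|m|\le N$ have vanishing mass. Hence $\sum_m|a_m^2a_{m-n}^2-a_m^4|\to0$. Moreover $m/|m|$ is asymptotically uniform on $\mathbb S^{d-1}$: comparing a sum with the corresponding integral over unit cubes produces a relative error $o(1)$, and the weight is radial.

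Since $\jb m-\jb{m-n}=n\cdot m/|m|+O_n(|m|^{-1})$, the first term converges boundedly to \eqref{noise}. After one time integration the second term is $O(\sum_m a_m^2a_{m-n}^2\jb m^{-1})=o(1)$. So the covariance of $Z_N$ converges to that of $Z_\infty$.

A real linear combination of finitely many values $\widehat Z(t_j,n_j)$ is a centered quadratic form in the $\xi_k$. Its matrix has $O(1)$ nonzero entries in each row and column, each of size $O(\max a_m^2)$. So its eigenvalues tend to $0$ uniformly. Diagonalization and Lindeberg's theorem show that the limit is Gaussian. Thus $Z_N\to Z_\infty$ in law. For $d\le2$ this completes the proof.

\smallskip
\emph{The Wick square for $d=3$.} For $M'\le M$ let $W_{M,M'}=Z_MZ_{M'}-\E[Z_MZ_{M'}]$. By Lemma \ref{Zb}, stationarity, and the comparison of moments, $\|W_{M,M'}\|_{L^2_{t,x}}\preceq M^{0+}$. If $M'\le M/8$, then $W_{M,M'}$ has frequencies $\sim M$.

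Suppose $M'\sim M$. We use only the bound $|\I(\ind_+e_{k+k'})|\les\jb{m+m'}^{-1}$, together with \eqref{a} and \eqref{wick}. The fourth chaos contributes $O(M^3M^{-4})$ to the variance of each Fourier coefficient of $W_{M,M'}(t)$. The coefficient of $\wick{\xi_{k_1}\xi_{k_2}}$ in the second chaos is bounded by
\[
a_{k_1}a_{k_2}M^{-2}\sup_{n}\sum_{|m-n|\les M}a_m^2\les a_{k_1}a_{k_2}M^{-\frac12}.
\]
So each Fourier coefficient has variance $O(M^{-1})$. We use this bound for frequencies below $M^{1/4}$ and the $L^2$ bound above. In all cases we obtain
\[
\|W_{M,M'}\|_{L^2_tH^{-1/10}}\preceq M^{-\frac1{40}+}.
\]
Each $W_{M,M'}$ converges in law, jointly with $Z_N$, to its counterpart for $Z_\infty$. By Fatou's lemma that counterpart obeys the same bound. The bound is summable and uniform in $N$, and it remains valid with an additional projector $\pi_{M''}$ on both factors. The claim follows from \cite[Theorem 3.2]{Bil}.
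\end{proof}

\section{Convergence of the paracontrolled operators}\label{S5}

In this section $\|\cdot\|_\op$ and $\|\cdot\|_\HS$ refer to operators from $X^{0,b}$ to $X^{0,-b}$. Functions act as multiplication operators.

\subsection{Dyadic estimates}

\begin{lemma}\label{rm}
We have
\begin{align}
\|\psi P_{M_1}z_KP_{M_2}\|_\op&\preceq\eps_K\max(K,M_1,M_2)^{0+}K^{\frac d4}\min(K,M_1,M_2)^{-\frac{d-1}4},\label{rm1}\\
\|\psi z_KP_M\|_\HS=\|\psi P_Mz_K\|_\HS&\preceq\eps_KK^{\frac d4+}M^{\frac{d+1}4}\qquad(M\le K).\label{rm2}
\end{align}
Both right-hand sides increase with $d$, so the bounds with $d=3$ hold in all cases.
\end{lemma}

\begin{proof}
Let $\Gamma(n,k)=\|\psi e_kP_{\{n\}}\|_\HS^2$. Since $\widehat\psi$ decays rapidly and $\frac14<b<\frac12$,
\[
\Gamma(n,k)\les\int_\R\mu(p+k)^{-2b}\mu(p)^{-2b}\,d\tau\les\sum_\pm\mu\big((\pm\jb n,n)+k\big)^{1-4b}.
\]
As $4b-1=1-4\delta$, Lemma \ref{count} gives
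\begin{equation}\label{Gam}
\sum_{k\in\Lambda_K}a_k^2\,\Gamma(n,k)\les\eps_K^2K^{\frac d2+}\min(K,\jb n)^{-\frac{d-1}2}.
\end{equation}
Summation over $n$ proves \eqref{rm2}; the two operators there are adjoint to each other.

Let $\mathsf T_k=a_k\psi P_{M_1}e_kP_{M_2}$. The operator $\sum \mathsf T_k^*\mathsf T_k$ is block diagonal in $n$. It has $O(M_2^d)$ blocks, each with trace bounded by \eqref{Gam}. Hence
\[
\Big\|\Big(\sum \mathsf T_k^*\mathsf T_k\Big)^{\frac12}\Big\|_{\mathfrak S_q}\les\eps_KM_2^{\frac dq}K^{\frac d4+}\min(K,M_2)^{-\frac{d-1}4}.
\]
The same holds for $\sum \mathsf T_k\mathsf T_k^*$ with $M_1$ in place of $M_2$. Now apply \eqref{NCK} with $q\ge1/\delta$.
\end{proof}

Define the averaged operators $\Pi_K=\E[z_K\I z]$ and $\Pi=\sum_K\Pi_K$. Then
\begin{equation}\label{symbol}
\Pi_K=\chi e^t\,\fp_K(D)\,e^{-t}\chi,\qquad \fp_K(p)=\frac14\sum_{k\in\Lambda_K}a_k^2\Big(\frac1{\ell(p+k)}+\frac1{\ell(p-k)}\Big).
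\end{equation}
The next proof uses a Fourier form of the sine cancellation of \cite{GKO2}.

\begin{lemma}\label{Pi}
\textup{(i)} $\|\Pi_KP_{\le K/8}\|_\op\les\eps_K^2K^{-\frac12+}$.

\smallskip\noindent\textup{(ii)} If $d=3$, then $\|\I\Pi_KP_M\|_{L^2_{t,x}\to L^2_{t,x}}\les\eps_K^2M^{-\frac32}\min\big(\frac KM,\frac MK\big)^{\frac12}$.
\end{lemma}

\begin{proof}
For $k\in\Lambda$ we have $\ell(p+k)+\ell(p-k)=2\ell(p)-2$, and $|\ell(p)|\ge1$. Suppose $|\ell(p+k)|\le|\ell(p-k)|$. Then the bracket in \eqref{symbol} is bounded both by $4|\ell(p)||\ell(p+k)|^{-2}$ and by $2|\ell(p+k)|^{-1}$. By the symmetry $k\mapsto-k$,
\begin{equation}\label{theta}
|\fp_K(p)|\les|\ell(p)|^{1-\theta}\sum_{k\in\Lambda_K}a_k^2|\ell(p+k)|^{\theta-2},\qquad0\le\theta\le1 .
\end{equation}

(i) Let $\jb n\le K/8$, so that $|\ell(p+k)|\gtrsim K\mu(p+k)$. There are three cases.
\begin{itemize}
\item If $|\tau|\ge K/4$, then $\mu(p)\gtrsim K$, and $\theta=1$ gives $|\fp_K|\les\eps_K^2K^{1/2}$.
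\item If $|\tau|\le2\jb n$, then $|\ell(p)|\les\jb n\mu(p)$. Taking $\theta=0$ and using Lemma \ref{count} gives $|\fp_K|\les\eps_K^2K^{-1/2}\mu(p)$.
\item If $2\jb n<|\tau|<K/4$, then $|\ell(p)|\les\tau^2$ and $\mu(p+k)\ge|\tau|-|n|\ge|\tau|/2$. Taking $\theta=0$ gives $|\fp_K|\les\eps_K^2K^{-1/2}$.
\end{itemize}
In the last two cases $\mu(p)\les K$. So $|\fp_K(p)|\les\eps_K^2K^{-1/2+2\delta}\mu(p)^{2b}$ in all cases, which proves (i).

(ii) The cutoffs are bounded on the space with weight $|\ell|^{-1}$, so it suffices to bound $|\fp_K/\ell|$. If $K\gg M$ or $K\ll M$, then $\theta=0$ and Lemma \ref{count} give the bound $\eps_K^2K^{3/2}\max(K,M)^{-2}\min(K,M)^{-1}$, as required.

If $K\sim M$, take $\theta=\frac12$ and split according to $\jb{n+m}\sim M'\les M$. Lemma \ref{count} in the variable $n+m$ shows that the sum of $\mu(p+k)^{-3/2}$ over such $k$ is $O(M'^2)$. Hence
\[
|\fp_K/\ell|\les\eps_K^2M^{-\frac12}M^{-\frac32}\sum_{M'\les M}M'^{-\frac32}M'^2\les\eps_K^2M^{-\frac32}.\qedhere
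\]
\end{proof}

\begin{lemma}\label{Q}
Let $M_1\le K/8$, $M_2\le K'/8$, and $Q=P_{M_1}z_K\I z_{K'}P_{M_2}$. Then $Q=0$ unless $K\sim K'$, and
\[
\|Q\|_\op\preceq K^{0+}\min\big(M_1^{\frac16},\ K^{-\frac1{40}}M_1^{\frac15}M_2^{\frac1{40}}\big).
\]
\end{lemma}

\begin{proof}
The intermediate frequency is comparable to both $K$ and $K'$, so $\I$ gains $K^{-1}$. Lemma \ref{Pi}\,(i) gives $\|\E Q\|_\op\les K^{-1/2+}$, which is acceptable. Applying \eqref{rm1} twice, we get
\[
\|Q-\E Q\|_\op\preceq K^{\frac12+}(M_1M_2)^{-\frac12}.
\]
On the other hand, $\|P_{M_1}e_k\I e_{k'}P_{\{n\}}\|_\HS^2\les K^{-2}\Gamma(n,k')$. For given $n$ and $k'$, this operator vanishes for all but $O(M_1^d)$ values of $k$, and $a_k^2\les K^{-d/2}$. By \eqref{wick} and \eqref{Gam},
\[
\E\|Q-\E Q\|_\HS^2\les K^{-2+}M_1^dM_2^{\frac{d+1}2}\le K^{-2+}M_1^3M_2^2 .
\]
Take the geometric mean of the two bounds on $\|Q-\E Q\|_\op$, giving the second one weight $\frac13$ or $\frac7{20}$.
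\end{proof}

\subsection{The linear paracontrolled system}
With $P_{>K/8}=1-P_{\le K/8}$, define
\[
\sA=2\I\sum_Kz_KP_{\le K/8},\quad
\sB=2\I\sum_KP_{\le K/8}z_K,\quad
\sC=2\I\sum_KP_{>K/8}z_KP_{>K/8},\quad
\sD=2\I Z .
\]
Since $P_{\le K/8}z_KP_{\le K/8}=0$, we have $\sA+\sB+\sC+\sD=2\I V$, where $V=z+Z$. Let
\[
\HH=X^{\frac15,b}\times X^{\frac45,b},\qquad \HH^+=Y^{\frac15+\delta}\times Y^{\frac45+\delta}.
\]
For $\mathbf w=(w_1,w_2)\in\HH$ write $w=\Sigma\mathbf w=w_1+w_2$, and set
\[
\KK\mathbf w=\big(\sA w,\ \sB w_2+\sB\sA w+\sC w+\sD w\big).
\]
If $\mathbf w=(y_1,y_2)+\KK\mathbf w$, then $w_1=y_1+\sA w$. Substitution gives
\begin{equation}\label{alg}
w=y_1+y_2-\sB y_1+2\I(Vw),\qquad w_1=y_1+\sA y_1+\sA w_2+\sA^2w .
\end{equation}
The product estimate $\|Zw\|_{H^{-1/10}}\les\|Z\|_{W^{-1/20,\infty}}\|w\|_{H^{1/5}}$ and \eqref{lin} give
\begin{equation}\label{D}
\|\sD\|_{X^{1/5,b}\to Y^{9/10}}\les\|Z\|_{\mathcal Z}.
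\end{equation}

\begin{proposition}\label{ops}
As $N\to\infty$, the following norms tend to $0$ in every $L^q(\Omega)$, $q<\infty$:
\begin{gather*}
\|\sA\|_{X^{1/5,b}\to Y^{1/5+\delta}},\quad\|\sB\|_{X^{4/5,b}\to Y^{4/5+\delta}},\quad\|\sC\|_{X^{1/5,b}\to Y^{4/5+\delta}},\quad\|\sB\sA\|_{X^{1/5,b}\to Y^{4/5+\delta}},\\
\|\sA\|_{X^{4/5,b}\to L^\infty_{t,x}},\quad\|\sA^2\|_{X^{1/5,b}\to L^\infty_{t,x}}.
\end{gather*}
\end{proposition}

\begin{proof}
By \eqref{rm1} and \eqref{lin}, the dyadic pieces of $\sA,\sB,\sC$ satisfy, as operators from $X^{0,b}$ to $Y^0$,
\begin{equation}\label{pieces}
\begin{aligned}
\|\I z_KP_M\|&\preceq K^{-\frac14+}M^{-\frac12}&&(M\le K/8,\ \text{output frequency}\sim K),\\
\|\I P_Mz_K\|&\preceq K^{\frac34+}M^{-\frac32}&&(M\le K/8,\ \text{input frequency}\sim K),\\
\|\I P_{M_1}z_KP_{M_2}\|&\preceq M_1^{-\frac34+}&&(K\les M_1\sim M_2).
\end{aligned}
\end{equation}
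In the stated norms these become $K^{-\frac1{20}+}$, $K^{-\frac1{20}+}$, and $M_1^{-\frac3{20}+}$. By Lemma \ref{Q}, the pieces of $\sB\sA$ are $\preceq K^{-\frac1{40}+}$.

By \eqref{rm2}, the Hilbert--Schmidt norm of $\I z_KP_M:X^{0,b}\to Y^0$ is $\preceq K^{-1/4+}M$. So the pieces of $\sA:X^{4/5,b}\to Y^{1/40}$ have Hilbert--Schmidt norm $\preceq K^{-\frac1{40}+}$. For $\sA^2:X^{1/5,b}\to Y^{1/40}$, use the operator norm for the outer factor and the Hilbert--Schmidt norm for the inner one. With $M'\les M\les K$, the pieces have Hilbert--Schmidt norm
\[
\preceq K^{\frac1{40}-\frac14+}M^{-\frac12}M^{-\frac14}M'^{\frac45}\les K^{-\frac7{40}+}.
\]
Lemma \ref{stat} turns these two estimates into $L^\infty$ bounds.

All the bounds are summable and uniform in $N$. Each fixed piece contains a factor $z_K$ and therefore tends to $0$, since $\eps_K\to0$. We conclude by dominated convergence.
\end{proof}

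\subsection{The backward problem}
A dagger indicates that $E$ is replaced by the advanced inverse of $L$; the field $Z$ is left unchanged. The law of $z$ is invariant under $t\mapsto-t$, and \eqref{D} is deterministic. Hence \eqref{alg}, \eqref{D}, and Proposition \ref{ops} also hold with daggers. Let $\phi_r(t)=\ind_{[0,r]}(t)$. Since $b<\frac12$, we have $\|\phi_r-\phi_{r'}\|_{X^{4/5,b}}\les|r-r'|^\delta$.

\begin{lemma}\label{back}
There is an integer $j$ such that
\[
R_N:=\big\|\Sigma(\KK^\dagger)^{j+1}\big\|_{\HH\to C^\gamma}+\sum_{i=1}^j\sup_{0\le r\le T_0}\big\|\Sigma(\KK^\dagger)^i(0,\phi_r)\big\|_{C^\gamma}\preceq1 .
\]
\end{lemma}

\begin{proof}
Consider multiplication by $\psi$ from $X^{s+\delta,1-b}$ to $X^{s,b}$, restricted to inputs with $\jb n\sim M$ and $\mu\sim R$. Its operator norm is $O(M^{-\delta}R^{-2\delta})$. Its Hilbert--Schmidt norm is at most $O(M^{3/2}R^{1/2})$ times this bound. Interpolation and summation show that $\psi:\HH^+\to\HH$ belongs to $\mathfrak S_q$ for $q>3/\delta$.

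Now $\KK^\dagger=\psi\KK^\dagger$, and $\|\KK^\dagger\|_{\HH\to\HH^+}\preceq1$. By H\"older's inequality for Schatten norms, $(\KK^\dagger)^{j+1}:\HH\to\HH^+$ has Hilbert--Schmidt norm $\preceq1$ once $j>3/(2\delta)$. It is a stationary polynomial, so Lemma \ref{stat} bounds the first term. The same lemma with $H=\mathbb C$ gives
\[
\|\Sigma(\KK^\dagger)^i(0,\phi_r-\phi_{r'})\|_{C^\gamma}\preceq|r-r'|^\delta .
\]
Kolmogorov's criterion in $r$ bounds the remaining terms.
\end{proof}

\section{Convergence of the other stochastic distributions}\label{S6}

Set
\[
U=2\I(zZ)=\sA Z+\Theta,\qquad \Theta=(\sB+\sC)Z,\qquad \Xi=\sB U-\I c',
\]
where $c'=2\E[zU]$ if $d=3$ and $c'=0$ if $d\le2$. On $[0,T_0]$ we have $Z^2-c_N=W-c'$.

\begin{lemma}\label{U}
We have $\|P_M\Theta\|_{Y^0}\preceq M^{-\frac34+}$. Moreover, $U$ and $\sA U$ tend to $0$ in $L^2(\Omega;Y^{1/5}\cap L^\infty_{t,x})$.
\end{lemma}

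\begin{proof}
The bound for $\sC Z$ follows from \eqref{pieces} and Lemma \ref{Zb}. For $\sB Z$, let $M\le K/8$. Then $P_M(z_KZ)$ is the sum of a third chaos and the contraction $2P_M\Pi_K(\ind_+z)$.

By \eqref{wick}, Lemma \ref{Zb}, and \eqref{rm2}, the second moment of the third chaos in $X^{0,-b}$ is at most a constant times
\[
\sum_{\jb n\sim K}\nu(n)\sum_{\substack{k\in\Lambda_K\\ \jb{n+m}\sim M}}a_k^2\,\Gamma(n,k)\les K^{-\frac{d+3}2+}K^{\frac d2}M^{\frac{d+1}2}\le K^{-\frac32+}M^2 .
\]
Since $b<\frac12$, we have $\|\psi\ind_+z_M\|_{X^{0,b}}\preceq M^{3/4}$. By Lemma \ref{Pi}\,(i), the contraction is $\preceq K^{-1/2+}M^{3/4}$ in $X^{0,-b}$. Applying $\I$ gains $M^{-1}$, and summation over $K\ge8M$ proves the first claim.

By \eqref{pieces}, $\|\I(z_KP_{\le K/8}Z)\|_{Y^0}\preceq K^{-1/4+}$. Dominated convergence, as in Proposition \ref{ops}, shows that $U\to0$ in $Y^{1/5}$. That proposition then gives $\sA U\to0$ in $Y^{1/5}$. Lemma \ref{stat} gives the convergence in $L^\infty$.
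\end{proof}

\begin{lemma}\label{Xi}
We have $\Xi\to0$ in $L^2(\Omega;Y^{4/5})$, and $\|c'\|_{L^2_t}\les1$.
\end{lemma}

\begin{proof}
Let $d\le2$. Then $\|Z\|_{Y^{1/5}}\preceq1$, so $\sB\sA Z\to0$ by Proposition \ref{ops}. By \eqref{rm1} with $d\le2$ and Lemma \ref{U}, $\|\I P_M(z_K\Theta)\|_{Y^{4/5}}\preceq K^{-1/4+}$ for $M\le K/8$. Thus $\sB\Theta\to0$.

Let $d=3$. For $M\le K/8$ set $\Xi_{M,K}=P_M(z_KU-\E[z_KU])$. Since $\E[z_KU]$ is constant in $x$,
\[
\Xi=2\I\sum_{M\le K/8}\Xi_{M,K}-2\I\sum_{K<8}\E[z_KU].
\]
The last sum tends to $0$, as does each fixed $\Xi_{M,K}$. We claim that
\begin{equation}\label{two}
\|\Xi_{M,K}\|_{X^{0,-b}}\preceq\min\big(K^{0+}M^{\frac16},\ K^{-\frac14}M^{\frac32}\big).
\end{equation}
The geometric mean with weights $\frac{39}{40}$ and $\frac1{40}$ is $K^{-\frac1{160}+}M^{\frac15}$. So \eqref{two}, \eqref{lin}, and dominated convergence give $\Xi\to0$.

The first bound in \eqref{two} follows from Lemmas \ref{Q} and \ref{Zb} for the part $\sA Z$ of $U$. For the part $\Theta$ it follows from \eqref{rm1} and Lemma \ref{U}.

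For the second bound we expand
\[
z_KU=2\sum_{k_1\in\Lambda_K}\ \sum_{k_2,k_3,k_4}a_{k_1}a_{k_2}a_{k_3}a_{k_4}\,\xi_{k_1}\xi_{k_2}\wick{\xi_{k_3}\xi_{k_4}}\ e_{k_1}\I\big(e_{k_2}\I(\ind_+e_{k_3+k_4})\big).
\]
Fix an output frequency $n=m_1+\dots+m_4$ with $\jb n\le K/8$. Then $\jb{n-m_1}\sim K$, so the last factor is $O(K^{-1}\jb{m_3+m_4}^{-1})$. Double contractions are removed by the centering. Up to the symmetry between $k_3$ and $k_4$, four terms remain. We estimate them by \eqref{wick} and \eqref{a}.
\begin{itemize}
\item \emph{No contraction.} The variance of the $n$th coefficient is at most a constant times
\[
K^{-2}\sum_{k_1\in\Lambda_K}a_{k_1}^2\sum_{l\in\Z^3}a_{n-m_1-l}^2\jb l^{-2}\les K^{-\frac12},
\]
because $\jb l^{-2}\in\ell^2(\Z^3)$.
\item \emph{$k_3=-k_1$.} The coefficient of $\wick{\xi_{k_2}\xi_{k_4}}$ is bounded by
\[
a_{k_2}a_{k_4}K^{-1}\sum_{\jb{m_1}\le K}a_{m_1}^2\jb{m_4-m_1}^{-1}\les a_{k_2}a_{k_4}K^{-\frac12},
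\]
by the Cauchy--Schwarz inequality. The variance of the $n$th coefficient is $O(K^{-1})$.
\item \emph{$k_3=-k_2$.} The coefficient of $\wick{\xi_{k_1}\xi_{k_4}}$ is a multiple of $a_{k_1}a_{k_4}e_{k_1}\I\Pi(\ind_+e_{k_4})$, with $\jb{m_4}\sim K$. By Lemma \ref{Pi}\,(ii), the $n$th coefficient has second moment $O(K^{-3})$ in $L^2_t$.
\item \emph{$k_2=-k_1$.} This term is $2P_M\Pi_KZ$. It is $\preceq K^{-1/2+}$ in $X^{0,-b}$ by Lemmas \ref{Pi}\,(i) and \ref{Zb}.
\end{itemize}
Summing the first three bounds over the $O(M^3)$ values of $n$ proves \eqref{two}.

Finally, the double contractions give $c'=4\sum_ka_k^2e_{-k}\I\Pi(\ind_+e_k)$. By Lemma \ref{Pi}\,(ii) and \eqref{a},
\[
\|c'\|_{L^2_t}\les\sum_{K,M}\eps_M^2\eps_K^2\min\big(\tfrac KM,\tfrac MK\big)^{\frac12}\les1 .\qedhere
\]
\end{proof}

\section{Stability of singularity formation}\label{S7}

This section is deterministic. Let $G:S'\to\cS$ be bounded and causal, meaning that $(Gg)|_{[0,T]}$ depends only on $g|_{[0,T]}$. Let $f\in\cS$. Denote by $T(G,f)$ the supremum of those $T\le T_0$ for which $v=f+G(v^2)$ has a solution in $S(T)$.

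\begin{lemma}\label{det}
\textup{(i)} Solutions are unique and $T(G,f)>0$. If $T(G,f)<T_0$, then $v\notin L^2([0,T(G,f))\times\T^d)$.

\smallskip\noindent\textup{(ii)} Let $G_N$ be causal, $G_N\to G$ in operator norm, and $f_N\to f$ in $\cS$. If $T<T(G,f)$, then the solutions $v_N$ exist on $[0,T]$ for large $N$, and $v_N\to v$ in $\cS(T)$.
\end{lemma}

\begin{proof}
Let $w\in L^2([0,T]\times\T^d)$. Divide $[0,T]$ into at most $1+4\|G\|^2\|w\|_{L^2}^2$ intervals on each of which $\|G\|\|w\|_{L^2}\le\frac12$. By \eqref{holder} and causality, the equation $y-G(wy)=F$ can be solved successively on these intervals by Neumann series. Thus $1-G(w\,\cdot)$ is invertible on $S(T)$, with a bound depending only on $\|G\|\|w\|_{L^2}$.

Taking $w=v+\tilde v$ for two solutions gives uniqueness. Taking $w=2v$, the implicit function theorem gives (ii), with convergence in $S(T)$ and hence, by the equation, in $\cS(T)$.

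Let $v\in S(T)$ be a solution, with $0\le T<T_0$. To continue it, we solve
\[
y=f+G(\ind_{[0,T]}v^2)+G(\ind_{(T,T+\tau]}y^2)\qquad\text{on }[T,T+\tau].
\]
The first two terms are small in $L^{5/2}([T,T+\tau];L^{10})$ for small $\tau$, so a contraction argument applies. The case $T=0$ gives $T(G,f)>0$.

Finally, taking $w=v$ bounds $\|v\|_{S(T)}$ in terms of $\|G\|$, $\|f\|_S$, and $\|v\|_{L^2([0,T]\times\T^d)}$. So if $v$ is square integrable up to $T(G,f)<T_0$, it is a solution on the closed interval and can be continued. This is a contradiction.
\end{proof}

Now let $V$ be a smooth real potential on $[0,T_0]\times\T^d$. For $0\le r\le T_0$ let $\rho_r$ solve
\begin{equation}\label{rho}
(L-2V)\rho_r=2V\quad\text{on }[0,r],\qquad \vec\rho_r(r)=0,
\end{equation}
and extend it by zero for $t>r$.

\begin{lemma}[a priori bound]\label{apriori}
Let $R\ge1$ and suppose that $|\rho_r(t,x)|\le R(r-t)^\gamma$ for $0\le t\le r\le T_0$. Let $T\le T_0$ and set
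\[
\lambda=(2R)^{1/\gamma},\qquad \eta_0(t)=e^{-\lambda t}(T-t)^4 .
\]
Let $v,f,h$ be smooth real functions on $[0,T]\times\T^d$ such that $(L-2V)(v-f)=v^2+h$ and $v-f$ has zero data. Then, with $h_\pm$ the positive and negative parts of $h$,
\begin{equation}\label{ap}
\int_0^T\!\!\int_{\T^d}(v^2+h_+)\,\eta_0\,dx\,dt\le C(R,T)\big(1+\|f\|_{L^2}+\|h_-\|_{L^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\eta_0(t)=\int_t^T(-\eta_0'(r))\,dr$ with $-\eta_0'\ge0$. Define
\[
\eta(t,x)=\eta_0(t)+\int_t^T\rho_r(t,x)\,(-\eta_0'(r))\,dr .
\]
By \eqref{rho}, $(L-2V)\eta=L\eta_0$ and $\vec\eta(T)=0$. We integrate by parts in $r$ and use $\eta_0(r)\le e^{-\lambda(r-t)}\eta_0(t)$ for $r\ge t$. This gives
\[
|\eta-\eta_0|\le R\gamma\int_t^T(r-t)^{\gamma-1}\eta_0(r)\,dr\le R\lambda^{-\gamma}\eta_0(t)=\tfrac12\eta_0(t).
\]
Thus $\frac12\eta_0\le\eta\le\frac32\eta_0$. Testing the equation against $\eta$ produces no boundary terms, and we obtain
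\[
\iint(v^2+h)\,\eta=\iint(v-f)\,L\eta_0 .
\]
Since $|L\eta_0|\le C(R,T)\eta_0^{1/2}$, we have $|vL\eta_0|\le\frac14v^2\eta_0+C(R,T)^2$. This proves \eqref{ap}.
\end{proof}

\section{Proof of the main result}\label{S8}

We restore the index $N$. The truncations $(T,\vec u)\mapsto(T\wedge T_0,\vec u|_{[0,T\wedge T_0)})$ are continuous and generate the topology of $\mathcal E^s$. It therefore suffices to prove convergence of the truncated pairs for each fixed $T_0$.

\subsection{Application of the Skorokhod representation theorem}\label{Sk}
Let $\Delta_N$ be the sum of the norms in Proposition \ref{ops}, of their versions with daggers, and of
\[
\|U\|_{Y^{1/5}\cap L^\infty}+\|\sA U\|_{L^\infty}+\|\Xi\|_{Y^{4/5}}+\|\vec z_N\|_{C_t\vec H^s}.
\]
The norm $\|\vec z_N(t)\|_{\vec H^s}$ is constant in time. Its second moment is $2\sum\jb m^{2s}a_m^2$, which tends to $0$ because $s<-\frac d4$. Together with Proposition \ref{ops} and Lemmas \ref{U} and \ref{Xi}, this shows that $\Delta_N\to0$ in probability.

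By Proposition \ref{CLT} and Lemma \ref{back}, the vectors
\[
\big((\xi_k)_{k\in\Lambda},\,Z_N,\,W_N,\,\Delta_N,\,R_N\big)
\]
are tight in a Polish space. Given any subsequence, we pass to a further subsequence that converges in law and apply Skorokhod's theorem \cite[Theorem 6.7]{Bil}. On the new probability space the Gaussian family depends on $N$. The other components are almost surely the same measurable functions of it as before. Since the limit law in Theorem \ref{THM} does not depend on the subsequence, it is enough to prove almost sure convergence in this setting.

We may thus fix a realization for which
\begin{equation}\label{as}
Z_N\to Z_\infty\ \text{in }\mathcal Z,\qquad W_N\to W_\infty\ \text{in }L^2_tH^{-\frac1{10}},\qquad\Delta_N\to0,\qquad\sup_NR_N<\infty .
\end{equation}

\subsection{Convergence of the linear objects}
Let $\sD_\infty=2\I Z_\infty$ and $\KK_\infty\mathbf w=(0,\sD_\infty w)$. By \eqref{D} and \eqref{as}, $\KK_N\to\KK_\infty$ as operators from $\HH$ to $\HH^+$.

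The operator $\sD_\infty$ is compact on $X^{4/5,b}$, by \eqref{D} and the first paragraph of the proof of Lemma \ref{back}. If $y=\sD_\infty y$, then $y\in C_tH^{4/5}$ has compact support in time, and
\[
\|y(t)\|_{H^{4/5}}\les\|Z_\infty\|_{\mathcal Z}\int_{-\infty}^t\|y(t')\|_{H^{4/5}}\,dt' .
\]
So $y=0$ by Gronwall's lemma. The Fredholm alternative shows that $1-\sD_\infty$ is invertible, and hence so is $1-\KK_\infty$. Therefore $1-\KK_N$ is invertible for large $N$, and
\begin{equation}\label{res}
\KK_N(1-\KK_N)^{-1}\longrightarrow\KK_\infty(1-\KK_\infty)^{-1}\qquad\text{in }\mathcal L(\HH,\HH^+).
\end{equation}
The same holds with daggers.

By the first identity in \eqref{alg} and uniqueness for linear equations with bounded potentials, on $[0,T_0]$ we have
\[
G_Ng=\Sigma(1-\KK_N)^{-1}(0,\I g),\qquad f_N=\Sigma(1-\KK_N)^{-1}(U,\ \Xi+\I W_N).
\]
For the second formula, note that $U+\Xi+\I W_N-\sB U=\I(2z_NZ_N+W_N-c')$.

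In both formulas let $(y_1,y_2)$ be the source and $(w_1,w_2)$ its image under $(1-\KK_N)^{-1}$. By \eqref{res}, $w_1\to0$ in $Y^{1/5}$. By the second identity in \eqref{alg} and $\Delta_N\to0$, also $w_1\to0$ in $L^\infty$. Hence $w_1\to0$ in $\cS$. Again by \eqref{res}, $w_2-y_2$ converges in $Y^{4/5}\subset\cS$. In view of \eqref{str}, these convergences are uniform for $\|g\|_{S'}\le1$. We conclude that
\begin{equation}\label{Gf}
\begin{aligned}
G_N&\to G_\infty:=\I+\sD_\infty(1-\sD_\infty)^{-1}\I&&\text{in }\mathcal L(S',\cS),\\
f_N&\to f_\infty:=(1-\sD_\infty)^{-1}\I W_\infty&&\text{in }\cS .
\end{aligned}
\end{equation}

Next, let $\rho_{N,r}$ be given by \eqref{rho} with $V=V_N$. By \eqref{alg} with daggers, on $[0,T_0]$ we have
\[
\rho_{N,r}=\sum_{i=1}^j\Sigma(\KK_N^\dagger)^i(0,\phi_r)+\Sigma(\KK_N^\dagger)^{j+1}(1-\KK_N^\dagger)^{-1}(0,\phi_r).
\]
By \eqref{as} and \eqref{res}, this is bounded in $C^\gamma$, uniformly in $r$ and in large $N$. It vanishes at $t=r$. Hence the hypothesis of Lemma \ref{apriori} holds with a constant $R$ independent of $N$.

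\subsection{Proof of Theorem \ref{THM}}
The operator $G_\infty$ is causal, being a limit of causal operators. Both $f_\infty$ and the range of $G_\infty$ lie in $C([0,T_0];H^{4/5})$. By the Gronwall argument above, \eqref{limit} is equivalent to $v_\infty=f_\infty+G_\infty(v_\infty^2)$. Lemma \ref{det}\,(i) now proves part (i), with
\[
T_\infty\wedge T_0=T(G_\infty,f_\infty).
\]

For fixed $N$, a solution of \eqref{fixed} in $S(T)$ lies in $C_tH^{4/5}$ by the Strichartz estimate. The inclusion $H^\sigma\cdot H^\sigma\subset H^{2\sigma-3/2}$, valid for $\frac34<\sigma<\frac32$, raises its regularity to $H^{11/10}$ and then to the algebra $H^{17/10}$. So it is smooth, and $T_N\wedge T_0=T(G_N,f_N)$.

By \eqref{Gf} and Lemma \ref{det}\,(ii), we have $\liminf T_N\wedge T_0\ge T_\infty\wedge T_0$, and $v_N\to v_\infty$ in $\cS(T)$ for each $T<T_\infty\wedge T_0$. With \eqref{as}, this gives $\vec u_N\to\vec u_\infty$ in $C([0,T];\vec H^s)$.

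It remains to bound the lifespans from above. Suppose that $T_\infty<T<T_N\wedge T_0$ for some $T$ and infinitely many $N$. For these $N$ we have $(L-2V_N)(v_N-f_N)=v_N^2$ on $[0,T]$. We apply Lemma \ref{apriori} with $h=0$. Since $\eta_0$ is bounded below on $[0,T_\infty]$, we obtain
\[
\|v_N\|_{L^2([0,T_\infty]\times\T^d)}\le C,
\]
with $C$ independent of $N$. Letting $N\to\infty$ on compact subintervals of $[0,T_\infty)$, we find $v_\infty\in L^2([0,T_\infty)\times\T^d)$. This contradicts part (i). Hence $T_N\wedge T_0\to T_\infty\wedge T_0$, and the proof is complete.\qed

\subsection{Proof of Proposition \ref{PROP}}
Fix $T>0$, take $T_0>T$, and work in the setting of Subsection \ref{Sk}.

\smallskip\noindent(i) By \eqref{noise}, $\zeta_0$ is a standard Gaussian, constant in time and independent of the other modes. Adding a constant $h>0$ to $\zeta$ therefore gives an equivalent law. The shift adds $h(1-\cos t)$ to $Z_\infty$. If we move this term into $v_\infty$, the shift amounts to replacing $W_\infty$ by $W_\infty+h$ in \eqref{limit}. Let $T^h_\infty$ be the resulting lifespan.

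Suppose $T^h_\infty>T$. By Lemma \ref{det}\,(ii), the equation $v=f_N+G_Nh+G_N(v^2)$ has a smooth solution on $[0,T]$ for large $N$. Then \eqref{ap} bounds $h$ by an almost surely finite random variable that does not depend on $h$. So $\PP(T_\infty^h\le T)>0$ for large $h$. By the equivalence of the laws, $\PP(T_\infty\le T)>0$.

\smallskip\noindent(ii) Without the counterterm, the remainder satisfies $(L-2V_N)(v-f_N)=v^2+c_N$, where $c_N=\E[Z_N^2]+c'$ on $[0,T_0]$. By Lemma \ref{Xi}, $c'$ is bounded in $L^2_t$. If the solution exists on $[0,T]$ for infinitely many $N$, then \eqref{ap} shows that $\int_0^T\E[Z_N^2]\,\eta_0\,dt$ is bounded along these $N$.

However, for fixed $0<t\le T$ and large $|n|$,
\[
\E|\widehat Z_\infty(t,n)|^2=\frac1{2\jb n^2}\int_{-1}^1\Big|\int_0^t\sin((t-t')\jb n)\,e^{it'|n|\theta}\,dt'\Big|^2d\theta\gtrsim_t\jb n^{-3},
\]
as one sees by restricting to $1-\theta\ll(t|n|)^{-1}$. This is not summable over $\Z^3$. By the convergence of covariances in Proposition \ref{CLT} and Fatou's lemma, $\int_0^T\E[Z_N^2]\,\eta_0\,dt\to\infty$. So, almost surely, the lifespan is at most $T$ for all large $N$ in the subsequence. Since $T$ and the initial subsequence were arbitrary, the lifespan tends to $0$ in probability.\qed

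\begin{thebibliography}{99}

\bibitem{Bil} P.~Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem{Br} B.~Bringmann, \emph{Invariant Gibbs measures for the three-dimensional wave equation with a Hartree nonlinearity II: dynamics}, arXiv:2009.04616.

\bibitem{dlPG} V.~de la Pe\~na, E.~Gin\'e, \emph{Decoupling: from dependence to independence}, Springer, 1999.

\bibitem{DNY} Y.~Deng, A.~Nahmod, H.~Yue, \emph{Random tensors, propagation of randomness, and nonlinear dispersive equations}, Invent. Math. 228 (2022).

\bibitem{Deya} A.~Deya, \emph{On a non-linear 2D fractional wave equation}, arXiv:1710.08257.

\bibitem{GIP} M.~Gubinelli, P.~Imkeller, N.~Perkowski, \emph{Paracontrolled distributions and singular PDEs}, Forum Math. Pi 3 (2015).

\bibitem{GKO2} M.~Gubinelli, H.~Koch, T.~Oh, \emph{Paracontrolled approach to the three-dimensional stochastic nonlinear wave equation with quadratic nonlinearity}, arXiv:1811.07808.

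\bibitem{Hai} M.~Hairer, \emph{Renormalisation in the presence of variance blowup}, Ann. Probab. 53 (2025).

\bibitem{Kan} C.~Kaneshiro, \emph{A new proof of the abstract random tensor estimate by Deng, Nahmod, and Yue}, arXiv:2512.02250.

\bibitem{KT} M.~Keel, T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{LLLOT} G.~Li, J.~Li, S.~Liu, T.~Oh, N.~Tzvetkov, \emph{Probabilistic well-posedness of dispersive PDEs beyond variance blowup II: quadratic nonlinear wave equation}, arXiv:2611.30936.

\bibitem{LLOT} G.~Li, J.~Li, T.~Oh, N.~Tzvetkov, \emph{Probabilistic well-posedness of dispersive PDEs beyond variance blowup I: Benjamin-Bona-Mahony equation}, arXiv:2509.02344.

\bibitem{MZ1} F.~Merle, H.~Zaag, \emph{Existence and classification of characteristic points at blow-up for a semilinear wave equation in one space dimension}, arXiv:0811.4068.

\bibitem{MZ2} F.~Merle, H.~Zaag, \emph{On the stability of the notion of non-characteristic point and blow-up profile for semilinear wave equations}, arXiv:1309.7760.

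\bibitem{OO} T.~Oh, M.~Okamoto, \emph{Comparing the stochastic nonlinear wave and heat equations: a case study}, arXiv:1908.03490.

\bibitem{OWZ} T.~Oh, Y.~Wang, Y.~Zine, \emph{Three-dimensional stochastic cubic nonlinear wave equation with almost space-time white noise}, arXiv:2106.11803.

\bibitem{Pis} G.~Pisier, \emph{Introduction to operator space theory}, Cambridge University Press, 2003.

\bibitem{Tao} T.~Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS 106, Amer. Math. Soc., 2006.

\bibitem{YZ} B.~Yordanov, Q.~S.~Zhang, \emph{Finite-time blowup for wave equations with a potential}, SIAM J. Math. Anal. 36 (2005).

\bibitem{Zh} Q.~S.~Zhang, \emph{A blow-up result for a nonlinear wave equation with damping: the critical case}, C. R. Acad. Sci. Paris S\'er. I Math. 333 (2001).

\end{thebibliography}

\end{document}
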